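\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\frD}{\mathfrak{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Cantor barriers in linear elasticity]{Cantor barriers in linear elasticity and non-density of Sobolev displacements}
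\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct bounded domains in which the displacements of class $W^{1,p}$ are not dense among the displacements with $p$-integrable strain. Chambolle proved density for $p=2$ in planar domains with finitely many holes. We show that it fails for a planar crack of finite length and, in every dimension $d\ge3$, for a domain homeomorphic to a ball. For bounded displacements the threshold is given by a capacity. The examples have a Lavrentiev gap.
\end{abstract}

\maketitle

\section{Introduction}

We construct examples of non-density for the energy of linearized elasticity
\[
\cF(v):=\int_\Omega |e(v)|^p\,dx,\qquad e(v):=\tfrac12(\nabla v+\nabla v^T).
\]
Here $\Omega\subset\R^d$ is a bounded domain, $d\ge2$ and $1<p<\infty$. The classical case is $p=2$. The energy space is
\[
W^{e,p}(\Omega):=\{v\in W^{1,p}_{\loc}(\Omega;\R^d)\,:\,e(v)\in L^p(\Omega)\}.
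\]
Let $H^{e,p}(\Omega)$ consist of those $u\in W^{e,p}(\Omega)$ for which there are $v_j\in W^{1,p}(\Omega;\R^d)$ with $e(v_j)\to e(u)$ in $L^p(\Omega)$. The traction problem can be posed in either space, and the question is whether
\begin{equation}\label{eq:HW}
H^{e,p}(\Omega)=W^{e,p}(\Omega).
\end{equation}

For the full gradient the analogous identity holds in every domain, by truncation \cite{DL54}. This argument does not apply to the strain, because truncating a rotation creates strain. Korn's inequality gives \eqref{eq:HW} in Lipschitz and John domains \cite{ADM06,DRS10}. However, it fails already at an outward cusp \cite{GG98}, and it is not available for the general cracked bodies of fracture mechanics and shape optimization.

Chambolle \cite{Cha03} proved that \eqref{eq:HW} holds for $p=2$ in every bounded open set $\Omega\subset\R^2$ whose complement has finitely many connected components. He used this to prove stability of elastic equilibria under variations of the domain, and to extend the crack growth model of \cite{DT02} to plane elasticity. His theorem leaves two cases undecided: planar domains with infinitely many holes, and domains in dimension $d\ge3$, even topologically trivial ones. To our knowledge both have remained open.

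In this paper we settle both cases in the negative, for every $1<p<\infty$. First, \eqref{eq:HW} fails for a planar crack of finite length. Second, for $d\ge3$ it fails in a domain homeomorphic to a ball. In both examples the displacement that cannot be approximated is bounded. We also determine how large the singular part of the boundary has to be for this to happen, when it lies in a hyperplane.

Our method comes from the work of Balci, Diening and Surnachev \cite{BDS20,BDS23} on scalar integrands with non-standard growth, which develops Zhikov's saddle point example \cite{Zhi86}. They let two families of cones touch along a Cantor set. Their competitor jumps across this set, and the jump is measured by Riesz potentials restricted to the cones and integrated against the Cantor measure. In their work the dependence of the integrand on $x$ makes the region between the cones soft. Our integrand is the same everywhere, and we make this region soft by cutting it into thin fibres. A bent fibre has a large gradient and a small strain. This classical property of rods is also what separates elastic from scalar problems on thin structures, see \cite{Zhi02}.

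Let us mention related results. The density theorems of fracture mechanics, such as \cite{CC19}, allow the crack to change and therefore do not decide \eqref{eq:HW}. For second order Sobolev spaces, Maz'ya and Netrusov \cite{MN95} found a planar domain in which bounded functions are not dense. Theorem~\ref{T:point} below is an elastic counterpart of their example. Density results for higher order spaces in simply connected planar domains are proved in \cite{NRS19}. Koskela, Rajala and Zhang \cite{KRZ17} constructed a topological ball in $\R^3$ in which $W^{1,q}$ is not dense in $W^{1,p}$ for $q>p$.

\subsection{Models}
We write $x=(\bar x,x_d)$ and set
\[
Q_0:=(-1,1)^{d-1},\qquad \Omega_0:=Q_0\times(-4,4).
\]
We use two kinds of bodies.
\begin{itemize}
\item The cracked box $\Omega=\Omega_0\setminus K$. The crack $K$ consists of a horizontal slit and of vertical walls that cut out fibres. The fibres accumulate at a contact set $\frS=\frC\times\{0\}$.
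\item A planar chain of levers that accumulates at one point.
\end{itemize}
We call $\Omega$ \emph{regular outside} a compact set $\frS$ if, for every open set $N\supset\frS$, finitely many Lipschitz domains contained in $\Omega$ cover almost all of $\Omega\setminus N$.

\subsection{Main results}
Throughout, $1<p<\infty$.

\begin{theorem}[planar crack]\label{T:plane}
Let $d=2$. There is a compact set $K$ with $\cH^1(K)<\infty$ such that $\Omega=\Omega_0\setminus K$ is connected and $W^{e,p}(\Omega)\setminus H^{e,p}(\Omega)$ contains a bounded displacement. The quotient $W^{e,p}(\Omega)/H^{e,p}(\Omega)$ has infinite dimension.
\end{theorem}

\begin{theorem}[topological ball]\label{T:ball}
Let $d\ge3$. There is a compact connected set $K$ with $\cH^{d-1}(K)<\infty$ such that $\Omega=\Omega_0\setminus K$ is homeomorphic to a ball and $W^{e,p}(\Omega)\setminus H^{e,p}(\Omega)$ contains a bounded displacement. The quotient $W^{e,p}(\Omega)/H^{e,p}(\Omega)$ has infinite dimension.
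\end{theorem}

Theorems~\ref{T:plane} and~\ref{T:ball} are derived from the conditional Theorem~\ref{T:cond} in Sections~\ref{ssec:plane} and~\ref{ssec:ball}. In the next statement $\capa_p$ is the $W^{1,p}(\R^d)$-capacity.

\begin{theorem}[size of the contact set]\label{T:cap}
Let $\frC\subset\R^{d-1}$ be a compact set of Lebesgue measure zero and let $\frS=\frC\times\{0\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\capa_p(\frS)=0$.
\item[(ii)] In every bounded domain $\Omega$ that is regular outside $\frS$, all bounded elements of $W^{e,p}(\Omega)$ belong to $H^{e,p}(\Omega)$.
\end{enumerate}
\end{theorem}

Thus for $p\le d$ the critical Hausdorff dimension is $d-p$. Theorem~\ref{T:cap} is proved in Section~\ref{ssec:cap}. For unbounded displacements a single point is enough.

\begin{theorem}[one contact point]\label{T:point}
There is a bounded domain $\Omega\subset\R^2$, regular outside one point, whose holes are a sequence of collinear segments converging to this point, with the following property. For some $u\in W^{e,p}(\Omega)$ and $c>0$,
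\[
\|e(u)-e(v)\|_{L^p(\Omega)}\ge c\qquad\text{for all } v\in W^{e,p}(\Omega)\cap L^1(\Omega;\R^2).
\]
\end{theorem}

Theorem~\ref{T:point} is proved in Section~\ref{sec:point}. Our last result concerns a shear test, in which the displacement equals $\pm\frac12e_1$ on the faces $\Gamma^\pm:=Q_0\times\{\pm4\}$ and the rest of the boundary is free.

\begin{theorem}[Lavrentiev gap]\label{T:gap}
There is $c_0=c_0(d,p)>0$ such that for every $\varepsilon>0$ the crack in Theorems~\ref{T:plane} and~\ref{T:ball} can be chosen with
\[
\inf_{v\in W^{e,p}(\Omega)}\cF(v)\le\varepsilon,\qquad \inf_{v\in W^{1,p}(\Omega)}\cF(v)\ge c_0,
\]
where both infima are subject to $v=\pm\frac12e_1$ on $\Gamma^\pm$. If $p=2$, then moreover
\begin{equation}\label{eq:nonlin}
t^{-2}\int_\Omega\dist^2(\nabla y,SO(d))\,dx\ge c_0
\end{equation}
for all $t>0$ and all $y\in W^{1,2}_{\loc}(\Omega;\R^d)$ with $y(x)=x\pm\frac t2e_1$ on $\Gamma^\pm$.
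\end{theorem}

In Lipschitz domains the minima of the rescaled nonlinear energies converge, as $t\to0$, to the minimum of the linearized energy \cite{DNP02}. By \eqref{eq:nonlin} this fails for our bodies if the linearized problem is posed in its energy space.

\subsection{Outline}
Section~\ref{sec:aux} collects auxiliary results. In Section~\ref{sec:frame} we define the cracks and the competitor and state a conditional result, which is proved in Section~\ref{sec:proof}. We apply it to particular contact sets in Section~\ref{sec:models}. Section~\ref{sec:point} treats the chain of levers. In Section~\ref{sec:comp} we compare our construction with the scalar one, and in Section~\ref{sec:gap} we prove Theorem~\ref{T:gap}.

\section{Definitions and auxiliary results}\label{sec:aux}

We write $p'=p/(p-1)$ and $r_k=2^{-k}$, and $\mean{v}_A$ is the mean value of $v$ over $A$. Unless stated otherwise, the constants in $\lesssim$ depend only on $d$, $p$, the contact set and the measure on it.

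\subsection{Korn's inequality}
A rigid motion is an affine map $m$ with $e(m)=0$. We use Korn's inequality in the following standard form, see for instance \cite{DRS10}.

\begin{lemma}\label{L:korn}
Let $A$ be a bounded Lipschitz domain or a connected finite union of such domains. Every $v\in W^{e,p}(A)$ belongs to $W^{1,p}(A)$, and there is a rigid motion $m$ with
\[
\|v-m\|_{W^{1,p}(A)}\le C(A,p)\,\|e(v)\|_{L^p(A)}.
\]
If $A$ is Lipschitz and $v$ vanishes on a fixed flat open piece of $\partial A$, one can take $m=0$, with a constant that also depends on this piece.
\end{lemma}

\subsection{Contact sets and their properties}
Let $\frC\subset Q_0$ be a nonempty compact set of measure zero and let $\frS=\frC\times\{0\}$. Let $\rho(\bar x)$ be the distance from $\bar x$ to $\frC$ in the maximum norm. Then $\rho<2$ on $\overline{Q_0}$.

For $k\ge0$ let $\cD_k$ be the family of half-open dyadic cubes of side $r_k$ in $[-1,1)^{d-1}$. The \emph{Whitney cubes} are the maximal dyadic cubes $Q$ on which $\rho$ is at least the side length of $Q$. They partition $[-1,1)^{d-1}\setminus\frC$. No cube of $\cD_0$ is a Whitney cube, so maximality gives
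\begin{equation}\label{eq:whitney}
r_k\le\rho\le4r_k\qquad\text{on every Whitney cube of side } r_k.
\end{equation}
If $Q\in\cD_k$ meets $\frC$, then $\rho\le r_k$ on $Q$, and $Q\setminus\frC$ is a union of Whitney cubes.

For a finite measure $\mu$ on $\frC$ we set
\[
\beta_k:=r_k^{1-d/p}\Big(\sum_{Q\in\cD_k}\mu(Q)^{p'}\Big)^{1/p'}.
\]

\begin{lemma}\label{L:cap}
If $\capa_p(\frS)>0$, then $\frC$ carries a probability measure with $\sum_k\beta_k^{p'}<\infty$.
\end{lemma}

\begin{proof}
By the dual definition of capacity \cite[Theorem~2.2.7]{AH96}, there is a probability measure $\mu$ on $\frS$ with $\mathcal B*\mu\in L^{p'}(\R^d)$, where $\mathcal B$ is the Bessel kernel of order one. For $Q\in\cD_k$ we have $\mathcal B*\mu\gtrsim r_k^{1-d}\mu(Q)$ on $Q\times(r_k,2r_k)$. These boxes are pairwise disjoint. Since $(1-d)p'+d=p'(1-d/p)$, integrating over them gives the claim.
\end{proof}

For cracks of finite area we use a self-similar set. Fix an integer $l\ge2$ so large that
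\[
\frD:=(d-1)\,\frac{\log_2(2^l-2)}{l}\quad\text{satisfies}\quad \sigma:=\frD+p-d>0.
\]
Let $\frC_1\subset(0,1)$ be the set of numbers whose digits in base $2^l$ all lie in $\{1,\dots,2^l-2\}$. The \emph{standard Cantor set} is $\frC=\frC_1^{d-1}$. Its measure $\mu$ gives equal mass to all cubes of one generation of the construction.

\begin{lemma}\label{L:cantor}
For the standard Cantor set the following holds.
\begin{enumerate}
\item[(a)] $\beta_k^p\lesssim r_k^\sigma$.
\item[(b)] The number of Whitney cubes of side $r_k$ is $\lesssim r_k^{-\frD}$.
\item[(c)] If $l$ divides $k$, then every $Q\in\cD_k$ with $\mu(Q)>0$ contains a Whitney cube of side at least $r_{k+l+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Generation $j$ consists of $r_{jl}^{-\frD}$ cubes of $\cD_{jl}$, each of mass $r_{jl}^{\frD}$. Together with \eqref{eq:whitney} this gives (b). It also gives $\mu(Q)\lesssim r_k^\frD$ for $Q\in\cD_k$. Hence $\sum_Q\mu(Q)^{p'}\lesssim r_k^{\frD(p'-1)}$, which is (a).

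For (c), take the subcube of $Q$ of side $r_{k+l}$ on which all the next digits are zero. Its interior misses $\frC$, so it contains a dyadic cube of side $r_{k+l+2}$ on which $\rho\ge r_{k+l+2}$. This cube lies in a Whitney cube, and the Whitney cube lies in $Q$ because $Q$ meets $\frC$.
\end{proof}

\section{General framework}\label{sec:frame}

\subsection{Cracks and competitor functions}
Choose numbers $\tau_k\in(0,\frac12]$. In each Whitney cube $Q$ of side $r_k$ choose a nonempty finite family of open cubes $S$ of side $\tau_kr_k$ whose concentric doubles $2S$ are pairwise disjoint and lie in $Q$. We call these cubes \emph{bases} and denote their union by $G_0$. Let $G$ be an open set with $G_0\subset G\subset Q_0\setminus\frC$.

\begin{definition}[cracked box]\label{D:crack}
Let $h:=\rho$ on $\partial G$ and $h:=0$ elsewhere. We set
\[
K:=\{x\,:\,\bar x\in\overline{Q_0}\setminus G,\ |x_d|\le h(\bar x)\},\qquad \Omega:=\Omega_0\setminus K,
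\]
and
\[
\Omega^\pm:=\{x\in\Omega_0\,:\,\pm x_d>\rho(\bar x)\}.
\]
\end{definition}

The set $K$ is compact. The sets $\Omega^\pm$ are Lipschitz domains that do not depend on $G$, and they touch along $\frS$. Both are contained in $\Omega$, and so is $G\times(-4,4)$. Every point of $\Omega$ is joined to $\Omega^+$ or $\Omega^-$ by a vertical segment in $\Omega$, and $\Omega^+$ is joined to $\Omega^-$ over $G$. So $\Omega$ is connected.

Fix an odd function $\theta\in C^\infty(\R)$ with $\theta=\frac12$ on $[1,\infty)$. For a base $S$ with centre $a$ in a Whitney cube of side $r_k$, consider the bending displacement
\[
U_S(x):=\theta\Big(\frac{x_d}{r_k}\Big)e_1-\frac{x_1-a_1}{r_k}\,\theta'\Big(\frac{x_d}{r_k}\Big)e_d.
\]
The off-diagonal entries of its strain cancel, so that
\begin{equation}\label{eq:bend}
e(U_S)=-\frac{x_1-a_1}{r_k^2}\,\theta''\Big(\frac{x_d}{r_k}\Big)\,e_d\otimes e_d.
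\end{equation}

\begin{definition}[competitor]
Take $\zeta_S\in C_c^\infty(2S)$ with $0\le\zeta_S\le1$ and $\zeta_S=1$ on $S$. For $\bar x\in Q_0\setminus\frC$ let
\[
U(x):=\sum_S\zeta_S(\bar x)\,U_S(x)+\Big(1-\sum_S\zeta_S(\bar x)\Big)\,\theta\Big(\frac{x_d}{\rho(\bar x)}\Big)e_1 .
\]
For $x\in\Omega$ we set $u(x):=U(x)$ if $\bar x\in G$, and $u(x):=\frac12\sgn(x_d)\,e_1$ otherwise.
\end{definition}

The field $U$ is bounded and locally Lipschitz, and it depends on the bases but not on $G$.

\begin{lemma}\label{L:u}
The competitor $u$ is bounded and locally Lipschitz in $\Omega$, and $u=\pm\frac12e_1$ in $\Omega^\pm$. Over a base in a Whitney cube of side $r_k$ we have $|e(u)|\lesssim\tau_k/r_k$. If $V_k$ is the total measure of the bases in the Whitney cubes of side $r_k$, then
\begin{equation}\label{eq:energy}
\cF(u)\lesssim\sum_k\tau_k^p\,r_k^{1-p}\,V_k+\int_{(G\setminus G_0)\times(-4,4)}|e(U)|^p\,dx.
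\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:whitney}, $U=\frac12\sgn(x_d)e_1$ wherever $|x_d|\ge\rho(\bar x)$. So $u=\pm\frac12e_1$ in $\Omega^\pm$.

Let $x\in\Omega$ with $\bar x\notin G$. If $\bar x\in\partial G$, then $x\in\Omega^+\cup\Omega^-$. Otherwise $\bar x\notin\overline G$ and $x_d\ne0$. In both cases $u$ is constant near $x$. Hence $u$ is locally Lipschitz in $\Omega$, and $e(u)$ vanishes outside $G\times\R$.

Over a base $S$ we have $u=U_S$. By \eqref{eq:bend}, the strain there is $\lesssim\tau_k/r_k$ and vanishes for $|x_d|\ge r_k$. This gives \eqref{eq:energy}.
\end{proof}

\subsection{Main assumption and conditional result}
Let $\mu$ be a nonzero finite measure on $\frC$. The proportion of vertical lines near $\frC$ that avoid the crack is measured by
\[
\phi_k:=\min\Big\{\frac{|G\cap Q|}{|Q|}\,:\,Q\in\cD_k,\ \mu(Q)>0\Big\}>0.
\]

\begin{assumption}\label{ass}
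We have
\[
\text{(A1)}\ \ \sum_k\beta_k^{p'}<\infty,\qquad
\text{(A2)}\ \ \liminf_{k\to\infty}\frac{\beta_k^p}{\phi_k}<\infty,\qquad
\text{(A3)}\ \ \cF(u)<\infty.
\]
\end{assumption}

Condition (A1) says that the contact set can carry a force. By (A2) the fibres are too numerous to allow a jump with $p$-integrable gradient. By (A3) they are thin enough to allow a jump with $p$-integrable strain.

\begin{theorem}\label{T:cond}
Under Assumption~\ref{ass} we have $u\in W^{e,p}(\Omega)\setminus H^{e,p}(\Omega)$. If the support of $\mu$ is infinite, then $W^{e,p}(\Omega)/H^{e,p}(\Omega)$ has infinite dimension.
\end{theorem}

\section{Non-density: proof of the conditional result}\label{sec:proof}

\subsection{Restricted Riesz potentials}
In this section $Q$ always denotes a dyadic cube with $\mu(Q)>0$. For $Q\in\cD_k$ define the boxes
\[
T_Q^+:=Q\times(2r_k,4r_k),\qquad R_Q^+:=Q\times(r_k,4r_k),
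\]
and let $T_Q^-$ and $R_Q^-$ be their reflections in $\{x_d=0\}$. Since $\rho\le r_k$ on $Q$, these boxes lie in $\Omega^\pm$ up to null sets. The averaged jump at scale $r_k$ is
\[
\cS_k(v):=\sum_{Q\in\cD_k}\mu(Q)\big(\mean{v}_{T_Q^+}-\mean{v}_{T_Q^-}\big)\in\R^d.
\]
We introduce the auxiliary function
\[
b:=\sum_{k\ge0}\sum_{Q\in\cD_k}r_k^{1-d}\mu(Q)\,\mathbf 1_{R_Q^+\cup R_Q^-}.
\]
It is a dyadic version of the Riesz potential of $\mu$ with the kernel restricted to a vertical double cone.

\begin{lemma}\label{L:riesz}
Assume (A1). For every $v\in W^{1,p}(\Omega^+\cup\Omega^-;\R^d)$ the limit $\cS(v):=\lim_k\cS_k(v)$ exists, and
\begin{equation}\label{eq:Sbound}
|\cS(v)|\lesssim\|v\|_{W^{1,p}(\Omega^+\cup\Omega^-)}.
\end{equation}
If $v=v^\pm$ in $\Omega^\pm$ with $v^\pm\in C^1(\R^d;\R^d)$, then
\begin{equation}\label{eq:Ssmooth}
\cS(v)=\int_\frC\big(v^+(\bar x,0)-v^-(\bar x,0)\big)\,d\mu(\bar x).
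\end{equation}
\end{lemma}

\begin{proof}
Let $Q'\in\cD_{k+1}$ be a child of $Q\in\cD_k$. Both $T_Q^\pm$ and $T_{Q'}^\pm$ lie in $R_Q^\pm$ and fill a fixed fraction of it. By Poincar\'e's inequality,
\[
|\mean{v}_{T_{Q'}^\pm}-\mean{v}_{T_Q^\pm}|\lesssim r_k^{1-d}\int_{R_Q^\pm}|\nabla v|\,dx.
\]
Multiplying by $\mu(Q')$ and summing, we get
\[
\sum_{k\ge0}|\cS_{k+1}(v)-\cS_k(v)|\lesssim\int_{\Omega^+\cup\Omega^-}|\nabla v|\,b\,dx.
\]
At each point at most two terms in the definition of $b$ are nonzero. Hence $\|b\|_{p'}^{p'}\lesssim\sum_k\beta_k^{p'}<\infty$. Together with $|\cS_0(v)|\lesssim\|v\|_{L^1(\Omega^+\cup\Omega^-)}$ this gives the convergence and \eqref{eq:Sbound}. Formula \eqref{eq:Ssmooth} follows from the uniform continuity of $v^\pm$ on $\overline{\Omega_0}$.
\end{proof}

\subsection{Trace estimates along the fibres}

\begin{lemma}\label{L:nojump}
Assume (A1) and (A2). If $v\in W^{1,p}_{\loc}(\Omega;\R^d)$ and $\nabla v\in L^p(\Omega)$, then $\cS(v)=0$.
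\end{lemma}

\begin{proof}
We have $v\in W^{1,p}(\Omega^\pm)$, so $\cS(v)$ is defined. For $Q\in\cD_k$ put
\[
E_Q^\pm:=T_Q^\pm\cap(G\times\R),\qquad Z_Q:=\Omega\cap\big(Q\times(-4r_k,4r_k)\big).
\]
Then $|E_Q^\pm|\ge2\phi_kr_k^d$. By the inequalities of H\"older and Poincar\'e,
\[
|\mean{v}_{E_Q^\pm}-\mean{v}_{T_Q^\pm}|
\le|E_Q^\pm|^{-1/p}\,\|v-\mean{v}_{T_Q^\pm}\|_{L^p(T_Q^\pm)}
\lesssim\phi_k^{-1/p}r_k^{1-d/p}\|\nabla v\|_{L^p(Z_Q)}.
\]
The set $E_Q^+$ is a vertical translate of $E_Q^-$, and the vertical segments over $G$ lie in $\Omega$. Integrating along them, we obtain
\begin{align*}
|\mean{v}_{E_Q^+}-\mean{v}_{E_Q^-}|
&\le\frac1{|G\cap Q|}\int_{(G\cap Q)\times(-4r_k,4r_k)}|\partial_dv|\,dx\\
&\lesssim\phi_k^{-1/p}r_k^{1-d/p}\|\nabla v\|_{L^p(Z_Q)}.
\end{align*}
We add these estimates, multiply by $\mu(Q)$ and sum over $Q\in\cD_k$. The sets $Z_Q$ are disjoint, so H\"older's inequality for sums gives
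\[
|\cS_k(v)|\lesssim\beta_k\,\phi_k^{-1/p}\,\|\nabla v\|_{L^p(\Omega\cap\{|x_d|<4r_k\})}.
\]
The last norm tends to zero. By (A2) the factor in front of it is bounded along a subsequence.
\end{proof}

\subsection{The separating functional}

\begin{proof}[Proof of Theorem~\ref{T:cond}]
Fix one base $S$ and let $A:=\Omega^+\cup\Omega^-\cup(S\times(-4,4))$. This is a connected union of three Lipschitz domains contained in $\Omega$. Given $v\in W^{e,p}(\Omega)$, let $m$ be the rigid motion from Lemma~\ref{L:korn} for $A$. By \eqref{eq:Ssmooth} we have $\cS(m)=0$. So \eqref{eq:Sbound} gives
\begin{equation}\label{eq:cont}
|\cS(v)|=|\cS(v-m)|\le C\,\|e(v)\|_{L^p(\Omega)},
\end{equation}
where $C$ may depend on $S$ but not on $v$. By \eqref{eq:cont} and Lemma~\ref{L:nojump}, the linear map $\cS$ vanishes on $H^{e,p}(\Omega)$. On the other hand, $u\in W^{e,p}(\Omega)$ by (A3), and $\cS(u)=\mu(\frC)e_1\ne0$ by \eqref{eq:Ssmooth}.

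For the second claim let $\psi\in C^\infty(\R^d)$. Since $u$ is bounded, $\psi u\in W^{e,p}(\Omega)$. Suppose that $\psi u\in H^{e,p}(\Omega)$. The restriction of $\mu$ to any dyadic cube $Q$ with $\mu(Q)>0$ also satisfies (A1) and (A2). The corresponding functional vanishes on $\psi u$, which means that $\int_Q\psi(\bar x,0)\,d\mu=0$. As $Q$ is arbitrary, $\psi(\cdot,0)=0$ on the support of $\mu$. If this support is infinite, the displacements $\psi u$ therefore span an infinite-dimensional subspace of the quotient.
\end{proof}

\begin{remark}
Apart from the definition of $u$, the proof uses only that $\Omega$ contains $\Omega':=\Omega^+\cup\Omega^-\cup(G\times(-4,4))$. So the theorem holds for every domain between $\Omega'$ and $\Omega$, and the cracks may be opened into cavities.

The crack may also be placed in the interior of a body. Let $D\supset\overline{\Omega_0}$ be open and let $\psi\in C_c^\infty(\Omega_0)$ equal $1$ near $\frS$. Then $\psi u$, extended by zero, belongs to $W^{e,p}(D\setminus K)$. It does not belong to $H^{e,p}(D\setminus K)$, since $\cS(\psi u)\ne0$.
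\end{remark}

\section{Models with a fractal contact set}\label{sec:models}

\subsection{Planar crack}\label{ssec:plane}
The following choice of bases works in every dimension. Let $\frC$ and $\mu$ be the standard Cantor set and its measure, and let $\kappa\in(0,\frac12]$. We set
\[
\tau_k:=\kappa\,r_k^{\sigma/(d-1)}
\]
and take one base in each Whitney cube, concentric with it.

\begin{lemma}\label{L:standard}
For these bases and any admissible $G$, conditions (A1) and (A2) hold, and
\[
\cF(u)\lesssim\kappa+\int_{(G\setminus G_0)\times(-4,4)}|e(U)|^p\,dx.
\]
\end{lemma}

\begin{proof}
Condition (A1) follows from Lemma~\ref{L:cantor}(a). If $l$ divides $k$, then Lemma~\ref{L:cantor}(c) gives
\[
\phi_k\gtrsim\tau_{k+l+2}^{d-1}\gtrsim\kappa^{d-1}r_k^\sigma\gtrsim\kappa^{d-1}\beta_k^p.
\]
This proves (A2). By Lemma~\ref{L:cantor}(b), $V_k\lesssim r_k^{-\frD}(\tau_kr_k)^{d-1}$. Hence
\[
\sum_k\tau_k^p\,r_k^{1-p}\,V_k\lesssim\sum_k\tau_k^{p+d-1}r_k^{-\sigma}
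=\kappa^{p+d-1}\sum_kr_k^{p\sigma/(d-1)}\lesssim\kappa,
\]
and it remains to use \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
Take $G=G_0$. By Lemma~\ref{L:standard}, Assumption~\ref{ass} holds and $\cF(u)\lesssim\kappa$. So Theorem~\ref{T:cond} applies. The crack consists of a subset of $[-1,1]\times\{0\}$ and of two vertical segments for each Whitney interval. By \eqref{eq:whitney}, each of these segments is at most $8$ times as long as its Whitney interval. The Whitney intervals are disjoint, so $\cH^1(K)\le2+32$.
\end{proof}

\subsection{Topological ball}\label{ssec:ball}
For $d\ge3$ we keep the same bases and join them by very thin corridors arranged in a tree. This removes all loops from $\Omega$ at a negligible cost in energy.

\begin{proof}[Proof of Theorem~\ref{T:ball}]
\emph{Step 1: the corridors.} The set $Q_0\setminus\frC$ is connected, because it is the union of the slices $\{x_i=s\}\cap Q_0$ with $1\le i\le d-1$ and $s\notin\frC_1$, and $d-1\ge2$. Call two Whitney cubes adjacent if their closures meet in a set of dimension $d-2$. The adjacency graph is connected. By \eqref{eq:whitney}, adjacent cubes have comparable size, so its degree is bounded. We can therefore enumerate the Whitney cubes as $Q_1,Q_2,\dots$ in such a way that each $Q_j$ with $j\ge2$ is adjacent to some $Q_{i(j)}$ with $i(j)<j$.

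Let $\ell_j$ be the side of $Q_j$ and let $S_j$ be its base. Let $\gamma_j$ be the broken line from the centre of $Q_j$ through the centre of the common face to the centre of $Q_{i(j)}$. These lines meet only at centres of cubes. They form a locally finite tree in $Q_0\setminus\frC$.

Let $G_1:=S_1$. For $j\ge2$ we obtain $G_j$ from $G_{j-1}$ by adding $S_j$ and a polyhedral tube $P_j$ around $\gamma_j$ that joins $S_j$ to $S_{i(j)}$. We take $P_j$ so thin that the following holds.
\begin{itemize}
\item Outside the bases, $\overline{P_j}$ meets no other line $\gamma_i$ and no other closed tube. It lies in the interior of $\overline{Q_j}\cup\overline{Q_{i(j)}}$.
\item $\overline{G_j}$ is a polyhedral $(d-1)$-ball in $Q_0$ with interior $G_j$.
\item $\cH^{d-2}(\partial P_j)\lesssim\ell_j^{d-2}$.
\item $\int_{P_j\times(-4,4)}|e(U)|^p\,dx\le\kappa\,2^{-j}$.
\end{itemize}
The last requirement can be met because $U$ is Lipschitz near $\gamma_j\times[-4,4]$ and does not depend on the tubes. Put $G:=\bigcup_jG_j$. By Lemma~\ref{L:standard}, Assumption~\ref{ass} holds and $\cF(u)\lesssim\kappa$. So Theorem~\ref{T:cond} applies.

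\emph{Step 2: the crack.} The set $\partial G\setminus\frC$ is covered by the boundaries of the bases and of the tubes. Over $\partial S_j\cup\partial P_j$ the wall has height $\lesssim\ell_j$. Therefore
\[
\cH^{d-1}(K)\lesssim1+\sum_j\ell_j^{d-1}\lesssim1.
\]
The set $\overline{Q_0}\setminus G$ is the intersection of the decreasing compact connected sets $\overline{Q_0}\setminus G_j$. So it is connected, and hence so is $K$.

\emph{Step 3: the topology of $\Omega$.} The function $h$ is upper semicontinuous and $0\le h\le2$. Choose continuous functions $h_j\colon\overline{Q_0}\to(0,3]$ that decrease pointwise to $h$. Then $\Omega$ is the increasing union of the open sets
\[
\Omega_j:=\{x\in\Omega_0\,:\,|x_d|>h_j(\bar x)\}\cup\big(G_j\times(-4,4)\big).
\]
A piecewise linear change of $x_d$ on each vertical line maps $\Omega_j$ homeomorphically onto
\[
\{x\in\Omega_0\,:\,|x_d|>1\}\cup\big(G_j\times(-4,4)\big).
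\]
This set consists of two boxes joined by a prism over a polyhedral ball, so it is homeomorphic to $\R^d$. By Brown's theorem \cite{Bro61}, an increasing union of open sets homeomorphic to $\R^d$ is homeomorphic to $\R^d$.
\end{proof}

\subsection{Prescribed contact set}\label{ssec:cap}

\begin{proof}[Proof of Theorem~\ref{T:cap}]
Assume (i), and let $v\in W^{e,p}(\Omega)$ be bounded. There are $\eta_j\in C_c^\infty(\R^d)$ with $0\le\eta_j\le1$ and $\eta_j=1$ near $\frS$, such that $\eta_j\to0$ in $W^{1,p}(\R^d)$ and almost everywhere. Since $\Omega$ is regular outside $\frS$, Lemma~\ref{L:korn} shows that $(1-\eta_j)v\in W^{1,p}(\Omega)$. Moreover,
\[
\|e(\eta_jv)\|_p\le\|\eta_j\,e(v)\|_p+\|v\|_\infty\|\nabla\eta_j\|_p\to0.
\]
Hence $v\in H^{e,p}(\Omega)$.

Now assume that $\capa_p(\frS)>0$. After a dilation we have $\frC\subset Q_0$. Let $\mu$ be the measure from Lemma~\ref{L:cap}, so that (A1) holds. Split each Whitney cube of side $r_k$ into cubes of side $r_k^2$, and take as bases the concentric cubes of half this side. Thus $\tau_k=r_k/2$. Let $G=G_0$.

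The bases fill the fraction $2^{1-d}$ of every Whitney cube, and $|\frC|=0$. So $\phi_k=2^{1-d}$ for all $k$, and (A2) follows from (A1). By Lemma~\ref{L:u}, $e(u)$ is bounded, which gives (A3). By Theorem~\ref{T:cond}, the bounded displacement $u$ is not in $H^{e,p}(\Omega)$.

It remains to check that $\Omega$ is regular outside $\frS$. Let $N\supset\frS$ be open. Then $\Omega\setminus N$ is covered by $\Omega^+$, $\Omega^-$ and the parts of $\Omega$ over finitely many Whitney cubes. Up to a null set, each of these parts is a finite union of open boxes contained in $\Omega$.
\end{proof}

\begin{remark}
In the second half of the proof, $\Omega$ and $u$ do not depend on $p$. If $\frC$ has measure zero and Hausdorff dimension $d-1$, then $\capa_p(\frS)>0$ for all $p>1$. We then obtain one bounded displacement with bounded strain that lies in $H^{e,p}(\Omega)$ for no $p>1$.
\end{remark}

\begin{remark}
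For $d=p=2$ the implication (i)$\Rightarrow$(ii) holds under a purely topological hypothesis. It suffices that every neighbourhood of $\frS$ contain all but finitely many components of $\R^2\setminus\Omega$. Indeed, $(1-\eta_j)v$ extends by zero across the components that lie in the interior of $\{\eta_j=1\}$. Chambolle's theorem applies to the enlarged open set and gives $(1-\eta_j)v\in H^{e,2}(\Omega)$.
\end{remark}

\section{A model with one contact point}\label{sec:point}

For $p\le2$ a point in the plane cannot carry a force. It can still absorb work, if the force tends to zero while the displacement tends to infinity. We achieve this with a chain of levers.

\subsection{Domain and competitor}
For $k\ge0$ let
\[
B:=(0,1)\times(-1,0),\qquad L_k:=(r_{k+1},r_k)\times(0,r_{k+1}),
\]
\[
c_k:=(r_k,0),\qquad a_k:=\tfrac19(8c_k+c_{k+1}),\qquad \varepsilon_k:=10^{-3}\,6^{-pk}.
\]
The square $L_k$ is a lever with ends $c_k$ and $c_{k+1}$, resting on $B$ at the pivot $a_k$. Let $\Omega$ be the union of $B$, all squares $L_k$, and the openings
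\[
a_k+(-\varepsilon_k,\varepsilon_k)\times\{0\}\quad(k\ge0),\qquad
c_k+\{0\}\times(0,\varepsilon_k)\quad(k\ge1).
\]
This domain is regular outside the origin. Its holes are the closed segments of the horizontal axis between consecutive pivot openings.

Let $J(x_1,x_2)=(-x_2,x_1)$ and
\[
m_k(x):=\frac{9\,(-8)^k}{r_{k+1}}\,J(x-a_k).
\]
Then $|\nabla m_k|\lesssim16^k$ and
\[
m_k(a_k)=0,\qquad m_k(c_k)=(-8)^ke_2,\qquad m_k(c_{k+1})=(-8)^{k+1}e_2.
\]
Fix $\zeta\in C_c^\infty(\{|x|<3\})$ with $\zeta=1$ on $\{|x|\le2\}$. We set $u:=0$ in $B$ and
\[
u(x):=m_k(x)-\sum_{z\in\{a_k,c_k,c_{k+1}\}}\zeta\Big(\frac{x-z}{\varepsilon_k}\Big)\big(m_k(x)-m_k(z)\big)\qquad\text{in }L_k.
\]
The three cut-off functions have disjoint supports. Near each opening, $u$ takes the same constant value on both sides. So $u$ extends to a smooth field on $\Omega$, and
\[
\cF(u)\lesssim\sum_k16^{pk}\varepsilon_k^2\lesssim\sum_k(16/36)^{pk}<\infty.
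\]

\subsection{The separating functional}

\begin{proof}[Proof of Theorem~\ref{T:point}]
Let $v\in W^{e,p}(\Omega)$ and $E:=\|e(v)\|_{L^p(\Omega)}$. For a square $A\subset\Omega$ of side $\ell\le1$, let $\Pi_Av$ be the projection of $v$ onto the rigid motions with respect to the $L^2(A)$ pairing. Lemma~\ref{L:korn}, the embedding $W^{1,p}\subset L^{2p}$ in the plane and scaling give
\begin{equation}\label{eq:kornsob}
\|v-\Pi_Av\|_{L^{2p}(A)}\lesssim\ell^{1-1/p}E\le E.
\end{equation}

Consider an opening at $a_k$ or $c_k$ between two of the squares $B,L_0,L_1,\dots$, say $A$ and $A'$. There is a square $Z\subset\Omega$ of side $\varepsilon_k$ that has one half in $A$ and one half in $A'$, and whose closure contains the point $a_k$ or $c_k$ in question. By \eqref{eq:kornsob} for $A$ and for $Z$, we have $\|\Pi_Av-\Pi_Zv\|_{L^{2p}(Z\cap A)}\lesssim E$. The same holds for $A'$. All norms on affine maps are equivalent, so after scaling we get
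\begin{equation}\label{eq:hinge}
\max_{\overline Z}|\Pi_Av-\Pi_{A'}v|\lesssim\varepsilon_k^{-1/p}E\lesssim6^kE.
\end{equation}

Put $w_k:=(\Pi_{L_k}v-\Pi_Bv)\cdot e_2$ and $t_k:=w_k(c_k)$. By \eqref{eq:hinge},
\[
|w_k(a_k)|+|w_{k+1}(c_{k+1})-w_k(c_{k+1})|\lesssim6^kE,\qquad |t_0|\lesssim E.
\]
Since $w_k$ is affine, $w_k(c_{k+1})+8w_k(c_k)=9w_k(a_k)$. Therefore
\[
|t_{k+1}+8t_k|\lesssim6^kE.
\]
It follows that $\cS(v):=\lim_k(-8)^{-k}t_k$ exists. It is linear in $v$ and satisfies $|\cS(v)|\lesssim\|e(v)\|_{L^p(\Omega)}$.

If $v\in L^1(\Omega)$, then $|t_k|\lesssim4^k\|v\|_{L^1(\Omega)}$, so $\cS(v)=0$. For the competitor we have $\Pi_Bu=0$, and $|u-m_k|\lesssim16^k\varepsilon_k\lesssim3^k$ in $L_k$. Hence $t_k=(-8)^k+O(3^k)$ and $\cS(u)=1$. Thus for every $v\in W^{e,p}(\Omega)\cap L^1(\Omega;\R^2)$,
\[
1=\cS(u-v)\lesssim\|e(u)-e(v)\|_{L^p(\Omega)}.\qedhere
\]
\end{proof}

\section{Comparison with the approach of \cite{BDS23}}\label{sec:comp}

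The sets $\Omega^\pm$, the values $\pm\frac12$ of the competitor and the function $b$ correspond to the subdimensional construction of \cite{BDS20,BDS23}. Lemma~\ref{L:riesz} is a dyadic form of the trace estimate by restricted Riesz potentials in \cite{BDS23}. The critical dimension $d-p$ in Theorem~\ref{T:cap} arises for the same reason as the maximal dimension of the singular sets found there.

The difference lies in what forbids the jump. In \cite{BDS23} the approximating functions are smooth across the contact set, so they have no jump. Here the contact set belongs to the boundary of $\Omega$, and a function in $W^{1,p}(\Omega)$ need not be continuous there. The absence of a jump has to be enforced by the geometry, which is the content of Lemma~\ref{L:nojump}. Conditions (A2) and (A3) are compatible because bending a fibre of slenderness $\tau$ produces a strain that is smaller than the gradient by a factor of order $\tau$.

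The solenoidal field of \cite{BDS20} also has a counterpart. By \eqref{eq:cont} and the Hahn--Banach theorem, there is a symmetric matrix field $\Sigma\in L^{p'}(\Omega)$ with
\[
\cS(v)\cdot e_1=\int_\Omega\Sigma:e(v)\,dx\qquad\text{for all }v\in W^{e,p}(\Omega).
\]
This stress is divergence free, and it is traction free when tested with $W^{1,p}(\Omega)$. Nevertheless it does nonzero work on $u$.

\section{Relation with the Lavrentiev gap}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{T:gap}]
In the proofs of Theorems~\ref{T:plane} and~\ref{T:ball} we obtained $\cF(u)\lesssim\kappa$, and $u=\pm\frac12e_1$ on $\Gamma^\pm$. So the first infimum is at most $\varepsilon$ if $\kappa$ is small. The sets $\Omega^\pm$, the measure $\mu$ and the constant in \eqref{eq:Sbound} do not depend on $\kappa$. Neither do the constants below.

Let $v\in W^{1,p}(\Omega;\R^d)$ satisfy the boundary conditions. By Lemma~\ref{L:nojump} we have $\cS(v)=0$, while $\cS(u)=e_1$. The field $v-u$ vanishes on $\Gamma^\pm$ and has the same strain as $v$ in $\Omega^\pm$. By \eqref{eq:Sbound} and Lemma~\ref{L:korn},
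\[
1=|\cS(v-u)|\lesssim\|v-u\|_{W^{1,p}(\Omega^+\cup\Omega^-)}\lesssim\cF(v)^{1/p}.
\]

Now let $p=2$, and let $y$ be as in \eqref{eq:nonlin}. We may assume that $\delta:=\|\dist(\nabla y,SO(d))\|_{L^2(\Omega)}$ is finite. Then $\nabla y\in L^2(\Omega)$, so $\cS(y)=0$ by Lemma~\ref{L:nojump}. The rigidity estimate of Friesecke, James and M\"uller \cite[Theorem~3.1]{FJM02}, applied in the Lipschitz domains $\Omega^\pm$, gives rotations $R^\pm\in SO(d)$ with
\[
\|\nabla y-R^\pm\|_{L^2(\Omega^\pm)}\lesssim\delta.
\]
By Poincar\'e's inequality, the trace theorem and the boundary condition on $\Gamma^\pm$, we get $|(R^\pm-I)e_i|\lesssim\delta$ for $i<d$. The last column of a rotation is a polynomial in the other columns, so $|R^\pm-I|\lesssim\delta$. The field $z(x):=y(x)-x-tu(x)$ vanishes on $\Gamma^\pm$, and therefore $\|z\|_{W^{1,2}(\Omega^+\cup\Omega^-)}\lesssim\delta$. By \eqref{eq:Ssmooth} we have $\cS(z)=-te_1$. Now \eqref{eq:Sbound} gives $t\lesssim\delta$, which is \eqref{eq:nonlin}.
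\end{proof}

The gap also means that the weak formulation of the traction problem with test functions in $W^{1,2}(\Omega)$ does not determine a solution of finite energy.

\begin{corollary}
Let $p=2$, let $\Omega$ be the domain of Theorem~\ref{T:plane}, \ref{T:ball} or~\ref{T:point}, and let $\mathbb C$ be a symmetric positive definite elasticity tensor. There is $w\in W^{e,2}(\Omega)$, not a rigid motion, with
\[
\int_\Omega\mathbb C\,e(w):e(v)\,dx=0\qquad\text{for all }v\in W^{1,2}(\Omega;\R^d).
\]
\end{corollary}

\begin{proof}
Applying Lemma~\ref{L:korn} on an exhaustion of $\Omega$ by connected finite unions of balls, we see that $\{e(v):v\in W^{e,2}(\Omega)\}$ is closed in $L^2(\Omega)$. The closure of $\{e(v):v\in W^{1,2}(\Omega;\R^d)\}$ is a proper subspace of it. Take for $e(w)$ a nonzero element of its orthogonal complement with respect to the scalar product defined by $\mathbb C$.
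\end{proof}

\begin{thebibliography}{ADM06}

\bibitem[ADM06]{ADM06} G.~Acosta, R.~G.~Dur\'an and M.~A.~Muschietti, \emph{Solutions of the divergence operator on John domains}, Adv. Math. 206 (2006), 373--401.

\bibitem[AH96]{AH96} D.~R.~Adams and L.~I.~Hedberg, \emph{Function spaces and potential theory}, Springer, Berlin, 1996.

\bibitem[BDS20]{BDS20} A.~Kh.~Balci, L.~Diening and M.~Surnachev, \emph{New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations 59 (2020), Paper No.~180.

\bibitem[BDS23]{BDS23} A.~Kh.~Balci, L.~Diening and M.~Surnachev, \emph{Scalar minimizers with maximal singular sets and lack of Meyers property}, arXiv preprint, December 2023.

\bibitem[Bro61]{Bro61} M.~Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. 12 (1961), 812--814.

\bibitem[Cha03]{Cha03} A.~Chambolle, \emph{A density result in two-dimensional linearized elasticity, and applications}, Arch. Ration. Mech. Anal. 167 (2003), 211--233.

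\bibitem[CC19]{CC19} A.~Chambolle and V.~Crismale, \emph{A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies}, Arch. Ration. Mech. Anal. 232 (2019), 1329--1378.

\bibitem[DNP02]{DNP02} G.~Dal~Maso, M.~Negri and D.~Percivale, \emph{Linearized elasticity as $\Gamma$-limit of finite elasticity}, Set-Valued Anal. 10 (2002), 165--183.

\bibitem[DT02]{DT02} G.~Dal~Maso and R.~Toader, \emph{A model for the quasi-static growth of brittle fractures: existence and approximation results}, Arch. Ration. Mech. Anal. 162 (2002), 101--135.

\bibitem[DL54]{DL54} J.~Deny and J.-L.~Lions, \emph{Les espaces du type de Beppo Levi}, Ann. Inst. Fourier 5 (1954), 305--370.

\bibitem[DRS10]{DRS10} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka and K.~Schumacher, \emph{A decomposition technique for John domains}, Ann. Acad. Sci. Fenn. Math. 35 (2010), 87--114.

\bibitem[FJM02]{FJM02} G.~Friesecke, R.~D.~James and S.~M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

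\bibitem[GG98]{GG98} G.~Geymonat and G.~Gilardi, \emph{Contre-exemples \`a l'in\'egalit\'e de Korn et au lemme de Lions dans des domaines irr\'eguliers}, in: \'Equations aux d\'eriv\'ees partielles et applications, Gauthier-Villars, Paris, 1998, 541--548.

\bibitem[KRZ17]{KRZ17} P.~Koskela, T.~Rajala and Y.~R.-Y.~Zhang, \emph{A density problem for Sobolev spaces on Gromov hyperbolic domains}, Nonlinear Anal. 154 (2017), 189--209.

\bibitem[MN95]{MN95} V.~Maz'ya and Yu.~Netrusov, \emph{Some counterexamples for the theory of Sobolev spaces on bad domains}, Potential Anal. 4 (1995), 47--65.

\bibitem[NRS19]{NRS19} D.~Nandi, T.~Rajala and T.~Schultz, \emph{A density result for homogeneous Sobolev spaces on planar domains}, Potential Anal. 51 (2019), 483--498.

\bibitem[Zhi86]{Zhi86} V.~V.~Zhikov, \emph{Averaging of functionals of the calculus of variations and elasticity theory}, Izv. Akad. Nauk SSSR Ser. Mat. 50 (1986), 675--710.

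\bibitem[Zhi02]{Zhi02} V.~V.~Zhikov, \emph{Homogenization of elasticity problems on singular structures}, Izv. Math. 66 (2002), 299--365.

\end{thebibliography}

\end{document}
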